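# On polynomials with given critical values and Hessians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Morse polynomials $P$ without atypical values at infinity for which the set $\{|P|\le 1\}$ has finite volume. In three variables, up to automorphisms, only finitely many of them have given critical values and Hessians. In more variables the same holds for polynomials of bounded degree. The singularities at infinity may be arbitrary. We also show that polynomials of finite volume in three variables whose zeta-function at infinity has a given degree have finitely many topological types. Both statements fail without the condition on the volume.

## §1.- Introduction

This paper combines Hodge theory with Moser's method of vector fields to show that, for a large class of polynomials, the behaviour at infinity has no moduli of its own. Let $P$ be a non-constant complex polynomial in $n+1$ variables, $n\ge 2$. Put $V_t=\{P=t\}$ and $\Omega=dz_0\wedge\dots\wedge dz_n$. Two polynomials are *equivalent* if they differ by a polynomial automorphism of $\mathbb C^{n+1}$ with Jacobian $1$.

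**Definition.** The polynomial $P$ is *of finite volume* if the set $\{|P|\le 1\}$ has finite Lebesgue measure. Suppose that $P$ is Morse, that is, its critical points $p_1,\dots,p_\mu$ are non-degenerate. Its *critical data* is the unordered list of the pairs
$$(c_j,H_j)=\big(P(p_j),\ \det\operatorname{Hess}P(p_j)\big).$$
The critical values $c_j$ need not be distinct.

A general polynomial of degree $d\ge n+2$ is of finite volume. So are many degenerate ones (see 6.1).

We use the notion of an atypical value at infinity given by Gusein-Zade, Luengo and Melle-Hernández in [9, §4]. A value $c$ is not atypical at infinity if, outside a large ball, $P$ is a locally trivial fibration over a neighbourhood of $c$. Let $\chi_P$ be the degree of the zeta-function of $P$ at infinity, which is the Euler characteristic of the generic fibre. Let $v(P)$ be the volume of the divisor $K+D$ on a smooth compactification of the generic fibre with normal crossing boundary $D$. The number $v(P)$ is invariant under automorphisms. It is bounded in terms of $n$ and $\deg P$, since hypersurfaces of bounded degree form a bounded family.

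**Theorem 1.** *Consider the Morse polynomials of finite volume without atypical values at infinity which have given critical data.*

1. *In three variables they form finitely many equivalence classes. No bound on the degree is assumed.*
2. *For any $n\ge2$ and $v>0$, those with $v(P)\le v$ form finitely many equivalence classes. In particular this holds for those of bounded degree.*

**Corollary 1.** *A Morse polynomial of finite volume without atypical values at infinity is equivalent to a polynomial with algebraic coefficients if and only if its critical values and Hessians are algebraic numbers.*

We do not know whether the bound on $v(P)$ can be dropped for $n\ge3$.

*Remark 1.* If $c$ is not atypical at infinity, then for $t$ close to $c$ the part of $V_t$ outside a fixed large ball is a collar. So a polynomial without atypical values at infinity has the following topological property.

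$(*)$ For each $c\in\mathbb C$ there is a compact set $K$ such that $H_n(V_t\cap K)\to H_n(V_t)$ is onto for all $t$ close to $c$.

This weaker property is all that is used in part 2 of Theorem 1 and in Corollary 1.

In one variable, a polynomial is determined up to affine changes and finite ambiguity by its critical values (Thom [23]). For simple singularities the corresponding fact is the finiteness of the Lyashko–Looijenga map ([16]). For tame polynomials ([4]), the critical values are coordinates on the analytic unfoldings studied in [7]. The topology of polynomials with degenerate behaviour at infinity is studied, in particular, in [6], [9] and [17].

The closest results known to us are rigidity theorems for Lefschetz pencils and similar families, whose fibres are complete intersections ([12]) or Calabi–Yau manifolds ([27], [22]). Such fibres satisfy the infinitesimal Torelli theorem. For the fibres considered here no such theorem is available, and §4 replaces it.

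Three earlier ideas are used below. One is the iteration of the Higgs field in §3, as in [26]. Another is Moser's method ([18]). The third is the use of periods relative to a divisor, as for abelian differentials ([25]) and in the mixed Torelli problem ([24]).

## §2.- Polynomials of finite volume and the degree of the zeta-function

A *triple* $(X,P,\Omega)$ consists of a smooth connected affine variety $X$ of dimension $n+1$, a non-constant regular function $P$, and a nowhere vanishing regular $(n+1)$-form $\Omega$. Hessians are computed with respect to $\Omega$. Let $\omega=\Omega/dP$ be the Gelfand–Leray form on the fibres $V_t$.

Fix a closed embedding $w:X\to\mathbb C^M$. A *good compactification* is a smooth projective variety $Y\supset X$ with two properties:

- the boundary $D=Y\setminus X$ has simple normal crossings and is the support of an ample divisor;
- the maps $P$ and $w$ extend to morphisms to $\mathbb{CP}^1$ and $\mathbb{CP}^M$.

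One obtains it by blowing up the closure of $X$ along centres at infinity. Let $Y_t$, $t\in\mathbb{CP}^1$, be the fibres of $P$ on $Y$, regarded as divisors.

**Lemma 1.** *For a polynomial $P$ the following conditions are equivalent:*

1. *$P$ is of finite volume;*
2. *for general $t$, the form $\omega$ is holomorphic on $Y_t$;*
3. *on $Y$ one has*
$$\operatorname{div}\Omega+Y_\infty\ge0.\tag{1}$$

*Proof.* Clearly 3 implies 1 and 2. By Fubini's theorem, 1 implies that $\omega$ is square integrable, and hence holomorphic, on some smooth fibre $Y_t$ transversal to $D$. So it suffices to deduce 3 from the existence of one such fibre.

The variety $Y$ is rational, so $H^1(Y,K_Y)=0$. Therefore $\omega$ is the residue of a section of $K_Y+Y_t$. This section has the form $g\,\Omega/(P-t)$, where $g$ is a polynomial and $g\equiv1$ modulo $P-t$. It has no pole along the hyperplane at infinity, so $\deg g\le\deg P-n-2$. Hence $g=1$, which gives (1). ∎

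We need two known results.

**(B)** Fix a dimension and a number $v'$. Consider normal projective pairs $(Z,\Delta)$ in which all coefficients of $\Delta$ equal $\frac12$, all log discrepancies are at least $\frac12$, and $K_Z+\Delta$ is ample of volume at most $v'$. These pairs form a bounded family. See [11, Theorems 1.3 and 1.6] together with [10, Theorem 3.1], and also [2].

**(M)** Let $(Z,B)$ be a log canonical projective surface with $B$ reduced, $K_Z+B$ ample and $Z\setminus B$ smooth. Then $(K_Z+B)^2\le3\chi(Z\setminus B)$. This is the logarithmic Miyaoka–Yau inequality ([15]).

**Theorem 2.** *For given $n$ and $v$, there is an algebraic family of triples, over a base of finite type, which contains up to isomorphism every polynomial of finite volume with $v(P)\le v$. For a polynomial of finite volume in three variables,*
$$v(P)\le3\chi_P .$$

The other members of the family need not be defined on affine spaces.

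*Proof.* Take two general values $a,b$ and put $\Delta=\frac12(D+Y_a+Y_b)$. All log discrepancies of $(Y,\Delta)$ are at least $\frac12$. One has
$$K_Y+\Delta\sim_{\mathbb Q}G:=\operatorname{div}\Omega+Y_\infty+\tfrac12D .$$
By (1), the divisor $G$ is effective and its support is exactly $D$. In particular it is big. By [3] the ring $\bigoplus_mH^0(Y,2mG)$ is finitely generated. Its Proj is the log canonical model $(Z,\Delta_Z)$, whose log discrepancies are again at least $\frac12$.

The union of the spaces $H^0(Y,2mG)$ is the whole polynomial ring. So the open subset of $Z$ where the canonical section of $2G$ does not vanish is $\mathbb C^{n+1}$. Its complement is the divisorial image of $D$, which is a part of $\operatorname{Supp}\Delta_Z$.

The affine space has no non-zero logarithmic pluricanonical forms, so $H^0(Y,m(K_Y+D))=0$. Restricting $m$ times to a general fibre, we get
$$h^0\big(Y,m(K_Y+D+Y_a)\big)\le m\,h^0\big(Y_a,m(K_{Y_a}+D|_{Y_a})\big).$$
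Hence the volume of $K_Y+\Delta$ is at most $(n+1)v(P)$. By (B), the pairs $(Z,\Delta_Z)$ form a bounded family.

Let $Z_a,Z_b$ be the images of $Y_a,Y_b$. They are reduced divisors made of components of $\Delta_Z$. The function $1/(P-a)$ is a section of $\mathcal O_Z(Z_a)$. By (1), the form $\Omega/(P-a)$ is a section of $K_Z+Z_a$. So $P$ and $\Omega$ also vary in a bounded family.

Now let $n=2$. The divisor $\operatorname{div}\omega+D|_{Y_a}$ is effective with support $D|_{Y_a}$. As above, the complement of the boundary in the log canonical model of $(Y_a,D|_{Y_a})$ is $V_a$. It remains to apply (M) to each connected component. ∎

An algebraic family of complex functions is topologically trivial, up to homeomorphisms of the source and the target, locally over a dense Zariski open subset of the base. This follows from Thom's second isotopy lemma, as in [8]. Thus one has

**Corollary 2.** *Polynomials of finite volume in three variables whose zeta-function at infinity has a given degree have finitely many topological types.*

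Here the critical locus and the atypical values are arbitrary.

## §3.- Critical data and periods

Let $\mathcal X\subset S\times\mathbb C^M$ be a family of triples $(X_s,P_s,\Omega_s)$ over a smooth connected affine variety $S$. Put $\pi=(s,P):\mathcal X\to S\times\mathbb C$.

**Definition.** The family is *regular* if the following conditions hold.

1. There is a family $(\mathcal Y,\mathcal D)$ of good compactifications, smooth with relative normal crossings over $S$, and every member satisfies (1).
2. There is a hypersurface $\Sigma\subset S\times\mathbb C$, finite and étale over $S$, such that $(\mathcal Y,\mathcal D)$ is smooth with relative normal crossings over $U=(S\times\mathbb C)\setminus\Sigma$.
3. Every member is Morse and has property $(*)$, and the critical points form a finite étale covering of $S$.

In this section and the next, the family is regular, $S$ is a curve, and $s$ also denotes a regular function on $S$ with $ds\ne0$ everywhere.

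Let $\mathcal H$ be the flat bundle on $U$ with fibres $H^n_c(V_{s,t})=H^n(Y_{s,t},D_{s,t})$. By (1), the form $\omega$ is holomorphic on $Y_{s,t}$. It therefore defines a section $[\omega]$ of the Hodge subbundle $F^n\mathcal H$.

**Theorem 3.** *If the critical data of $P_s$ do not depend on $s$, then $\nabla_s[\omega]=0$ in $\mathcal H$.*

We first recall the facts from Hodge theory that will be used. The image of $H^n_c(V_{s,t})$ in $H^n(Y_{s,t})$ is annihilated by an ample class supported on the boundary. Hence these images form a variation of Hodge structure $\mathcal G$ of weight $n$, polarized by the intersection form $\langle\ ,\ \rangle$. The kernel $\mathcal R=W_{n-1}\mathcal H$ of $\mathcal H\to\mathcal G$ is therefore the radical of the intersection form on $H^n_c(V_{s,t})\cong H_n(V_{s,t})$. An element of $\mathcal G$ is determined by its periods over compact cycles.

Fix $s$ and a puncture of the $t$-line, with local coordinate $x$. In a multivalued flat frame, a meromorphic section is a series in the terms $x^a(\log x)^k$, $a\in\mathbb Q$. The least exponent $a$ which occurs is the *order* of the section.

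**(H1)** A section of $\mathcal G$ of order $a$ has Hodge norm $|x|^{a+o(1)}$. The sections of order $\ge0$ and those of order $>-1$ form mutually dual free $\mathbb C\{x\}$-modules. The Hodge filtration cuts out direct summands in them ([20]).

**(H2)** A section of $F^n\mathcal H$ has the same order as its image in $\mathcal G$. Indeed, after a base change the monodromy is unipotent. By [21] the Hodge filtration extends to the canonical extension of $\mathcal H$ and induces the limit filtrations on the graded pieces of the weight filtration. Thus the limit of $F^n\mathcal H$ maps isomorphically to the limit of $F^n\mathcal G$.

**(H3)** Let $e$ be a holomorphic section of $\operatorname{Gr}^r_F\mathcal G$ annihilated by the Higgs field. Then $\log\|e\|$ is subharmonic. This is Griffiths' curvature formula (see [20, §7]).

**(H4)** The vanishing cycle of a non-degenerate critical point has type $(\lfloor n/2\rfloor,\lfloor n/2\rfloor)$ in the limit mixed Hodge structure. The other singularities of the fibre play no role here. The reason is that the map from the compactly supported cohomology of the Milnor fibre to the limit cohomology is a morphism of mixed Hodge structures ([28]).

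*Proof of Theorem 3.* Fix $s_0\in S$. Let $\sigma$ be the restriction of $\nabla_s[\omega]$ to the punctured line $s=s_0$, and let $\bar\sigma$ be its image in $\mathcal G$. We study these sections near each puncture.

*Step 1: the point $t=\infty$.* By (1), the form $\Omega/P$ is holomorphic near $Y_\infty$. So $|P|^{\varepsilon-2}|\Omega|^2$ is integrable there for small $\varepsilon>0$. The squared Hodge norm of $[\omega]$ in $\mathcal G$ is $\int_{V_t}|\omega|^2$. Therefore
$$\int_{|t|>R}\|[\omega]\|^2\,|t|^{\varepsilon-2}\,|dt|^2<\infty .$$
By (H1) and (H2), the section $[\omega]$ of $\mathcal H$ has positive order at infinity, for every $s$. The coefficients of its expansion are holomorphic in $s$. Hence $\sigma$ and all its derivatives $\nabla_t^k\sigma$ have positive order at infinity.

*Step 2: regular values.* Let $(s_0,c)\in\Sigma$. Choose a ball $B\subset\mathbb C^M$ which contains the critical points and the compact set from $(*)$, and whose boundary is transversal to $V_{s_0,c}$. Near $(s_0,c)$, the maps
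$$H_n(V_{s,t}\cap B)\to H_n(V_{s,t})$$
form a morphism of local systems on $U$. It is onto for $s=s_0$, and hence everywhere. So the local monodromy and the compact periods can be computed inside $B$.

If $c$ is a regular value of $P_{s_0}$, the local monodromy is thus trivial, and the compact periods of $\omega$ are holomorphic near $(s_0,c)$. By (H2), the section $[\omega]$ of $\mathcal H$ extends holomorphically across $\Sigma$ there. Hence $\sigma$ is holomorphic at $c$.

*Step 3: critical values.* Let $c$ be a critical value, say $c=0$. Near $(s_0,0)$ the curve $\Sigma$ is $\{t=0\}$. Let $\Phi\subset\mathcal G$ be the span of the vanishing cycles $\delta_j$ of the critical points on this level. By Step 2, the local monodromy is given by the Picard–Lefschetz formula. It is trivial on $\mathcal R$ and on $\Phi^\perp$. On $\Phi$ it equals $-1$ for even $n$ and $1$ for odd $n$.

The classical expansion of periods near non-degenerate critical points ([1, Part III]) gives, in a flat frame of $\mathcal G$,
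$$[\omega]=h(s,t)+\ell(t)\,t^{(n-1)/2}\sum_j\big(C\,H_j^{-1/2}+t\,g_j(s,t)\big)\,\delta_j.\tag{2}$$
Here $h$ and $g_j$ are holomorphic and $C$ depends only on $n$. The factor $\ell(t)$ is $1$ for even $n$ and $\log t$ for odd $n$. By (H2), the sections $[\omega]$ and $\sigma$ of $\mathcal H$ have order $\ge0$. Since the $H_j$ are constant,
$$\bar\sigma=h_1(t)+\ell(t)\,t^{(n+1)/2}g(t),\tag{3}$$
where $h_1$ and $g$ are holomorphic and $g$ has values in $\Phi$.

We claim that, for $p\ge\lceil n/2\rceil$, for $\delta\in\Phi$, and for every section $\varphi$ of $F^p\mathcal G$ of order $>-1$,
$$\langle\delta,\varphi\rangle=O\big(|t|^{p-(n+1)/2}\big).\tag{4}$$
For $p=\lceil n/2\rceil$ this follows from the action of the monodromy on $\Phi$.

Let $p$ be larger. By (H4), the limit of $F^p$ is orthogonal to $\Phi$. For even $n$, the coefficient of $t^{-1/2}$ in $\varphi$ thus lies in $\Phi\cap\Phi^\perp=0$. For odd $n$, the constant term of $\varphi$ lies in $\Phi^\perp$. It is therefore invariant, and $\varphi$ has no term $t^0\log t$. In both cases $\langle\delta,\varphi\rangle\to0$, and $\nabla_t\varphi$ is a section of $F^{p-1}\mathcal G$ of order $>-1$. So (4) follows by induction and integration.

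*Step 4: $\bar\sigma=0$.* Suppose not. Let $q\le n$ be the largest integer such that $\bar\sigma$ is a section of $F^q\mathcal G$. Let $k\ge0$ be the largest integer such that $\tau=\nabla_t^k\bar\sigma$ has a non-zero image $e$ in $\operatorname{Gr}_F^{q-k}\mathcal G$. Then the Higgs field annihilates $e$. By (H3), the function $\log\|e\|$ is subharmonic. By Step 1 it tends to $-\infty$ at infinity.

We show that at every finite puncture $c$
$$\|e\|=O(|t-c|^{-\varepsilon})\quad\text{for all }\varepsilon>0.\tag{5}$$
At a regular value this follows from Step 2 and (H1).

At a critical value $c=0$, formula (3) gives $\tau=\tau_0+\tau_1$. Here $\tau_0$ has order $\ge0$, and $\tau_1$ is a finite sum of terms $t^a\delta$ with $\delta\in\Phi$ and $\frac{n+1}2-k\le a<0$. If $\tau_1=0$ there is nothing to prove. Otherwise put $p=n-q+k$, so that $p\ge k>\frac{n+1}2$. By (4), for every section $\varphi$ of $F^p\mathcal G$ of order $>-1$,
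$$\langle\tau_1,\varphi\rangle=O(|t|^{p-k})=O(1).$$
So $\langle\tau,\varphi\rangle$ is holomorphic at $0$. By (H1), there is a section $\tau'$ of order $\ge0$ which has the same pairings with all such $\varphi$. Then $\tau-\tau'$ lies in $(F^p)^\perp=F^{q-k+1}$. Thus $\tau'$ also represents $e$, and (5) follows from (H1).

By (5), the function $\log\|e\|$ extends to a subharmonic function on $\mathbb C$. The maximum principle gives $e=0$, a contradiction.

*Step 5: $\sigma=0$.* The section $\sigma$ now has values in $\mathcal R$. All the local monodromies at finite points act trivially on $\mathcal R$, so $\sigma$ is a single-valued vector function. It has order $\ge0$ at the finite punctures and vanishes at infinity. By Liouville's theorem it is zero. ∎

*Remark 2.* Since $n\ge2$, Step 2 and formula (2) show that $\int_{V_{s,t}}|\omega|^2$ is bounded near every finite value of $t$. By Fatou's lemma, $\omega$ is square integrable on the smooth part of *every* fibre $V_{s,c}$. This holds for each member of any regular family.

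## §4.- Families with constant periods

**Theorem 4.** *Suppose that $\nabla_s[\omega]=0$ in a regular family over a curve $S$, and that $X_{s_0}\cong\mathbb C^{n+1}$. Then all but finitely many members of the family are isomorphic to the triple $(X_{s_0},P_{s_0},\Omega_{s_0})$.*

We construct a vector field which preserves $P$ and $\Omega$. The main difficulty is to show that its trajectories do not escape to infinity. Put $\Theta=ds\wedge\Omega$, a volume form on $\mathcal X$.

**Lemma 2.** *There is a regular vector field $\xi$ on $\pi^{-1}(U)\subset\mathcal X$ with*
$$\xi s=1,\qquad\xi P=0,\qquad L_\xi\Theta=0,$$
*such that, over $U$, the form $\iota_\xi\Theta$ is a section of $\Omega^{n+1}_{\mathcal Y}(\log\mathcal D)(-\mathcal D)$.*

*Proof.* Over $U$ consider the complexes
$$K^\bullet=\Omega^\bullet_{\mathcal Y/U}(\log\mathcal D)(-\mathcal D),\qquad\widetilde K^\bullet=\Omega^\bullet_{\mathcal Y/\mathbb C_t}(\log\mathcal D)(-\mathcal D).$$
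The first computes $\mathcal H$, and its Hodge spectral sequence degenerates ([5] and duality). The connection $\nabla_s$ is the connecting homomorphism of
$$0\to ds\wedge K^{\bullet-1}\to\widetilde K^\bullet\to K^\bullet\to0$$
(cf. [13, §1]). The obstruction to lifting $\omega$ to a section of $\widetilde K^n$ is the class of $\nabla_s[\omega]$ in $R^1\pi_*K^{n-1}=\operatorname{Gr}_F^{n-1}\mathcal H$. It vanishes. Since $U$ is affine, a global lifting $\eta$ exists.

Now $d\eta=ds\wedge\omega'$, where $\omega'$ is a section of $\pi_*K^n=F^n\mathcal H$ representing $\nabla_s[\omega]$. Hence $d\eta=0$.

On each slice $\{P=t\}$ of $\pi^{-1}(U)$, the form $ds\wedge\eta$ vanishes nowhere. Let $\xi$ be the vector field tangent to the slices with $\iota_\xi(ds\wedge\eta)=\eta$. Then $\xi s=1$. Since $\eta$ is closed, $\xi$ preserves $ds\wedge\eta$, and hence it preserves $\Theta=\pm dP\wedge ds\wedge\eta$. Finally, $\iota_\xi\Theta=\pm dP\wedge\eta$. ∎

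Fix an integer $m\ge1$ such that $P^{-m}\iota_\xi\Theta$ is a section of $\Omega^{n+1}_{\mathcal Y}(\log\mathcal D)(-\mathcal D)$ also along $\{P=\infty\}$. By (1), the form $P^{-m}\Theta$ is holomorphic there.

**Lemma 3.** *There is $p>0$ with the following property. For every point $s_1\in S$, for large $R$, and for all $i$ and $k$,*
$$\int_{X_{s_1}\cap\{|P|>R\}}|\xi^kw_i|^p\,|P|^{-2m}\,|\Omega|^2<\infty.\tag{6}$$

*Proof.* We may suppose that $s(s_1)=0$. Choose a closed coordinate disc $|s|\le\rho$ and a number $R>0$ such that $\Sigma$ does not meet $\{|s|\le\rho,\ |t|\ge R\}$. Let
$$E=\{|s|<\rho,\ |P|>R\}\subset\mathcal X,\qquad\nu=|P|^{-2m}|\Theta|^2,\qquad\psi=\log(1+|w|^2).$$
The field $\xi$ preserves the measure $\nu$.

Since $w$ extends to a morphism to $\mathbb{CP}^M$, near the boundary one has $\psi=-\sum a_j\log|y_j|^2$ plus a smooth function. Here the $y_j$ are local equations of the components of $\mathcal D$. So $\partial\psi$ is a smooth section of $\Omega^1_{\mathcal Y}(\log\mathcal D)$. By Lemma 2 and the choice of $m$, the form
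$$(\xi\psi)\,P^{-m}\Theta=\partial\psi\wedge P^{-m}\iota_\xi\Theta$$
is smooth on the closure of $E$ in $\mathcal Y$, which is compact. Therefore
$$\int_E|\xi\psi|^2\,d\nu<\infty,\qquad\int_E|w|^p\,d\nu<\infty .\tag{7}$$
The second inequality holds for a small $p>0$ which depends only on the orders of the poles of $w$.

For $x\in X_{s_1}$ with $|P(x)|>R$, let $\phi_s(x)$ be the trajectory of $\xi$ through $x$. Let $r(x)\le\rho$ be the radius of the largest disc centred at $0$ on which it is holomorphic. The map $(s,x)\mapsto\phi_s(x)$ embeds the open set $\{|s|<r(x)\}$ into $E$. It pulls $\nu$ back to the product of the area measure and $|P|^{-2m}|\Omega|^2$. By (7) and Fubini's theorem, for almost all $x$ the function $f(s)=\psi(\phi_s(x))$ has a finite Dirichlet integral over the disc $|s|<r(x)$.

We claim that $r(x)=\rho$ for every such $x$. Otherwise there is a point $s_*$, $|s_*|=r(x)<\rho$, to which the trajectory does not extend. On the slice containing $x$, the components of $\xi$ are polynomials in $w$ of degree at most some $N\ge1$, with coefficients holomorphic near $s_*$. By Cauchy's existence theorem, the trajectory through a point $(s,w)$ with $s$ close to $s_*$ exists in a disc of radius $\mathrm{const}\cdot(1+|w|)^{-N}$ about $s$. For the points of our trajectory this disc cannot contain $s_*$. Hence, near $s_*$,
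$$f(s)\ge\frac2N\log\frac1{|s-s_*|}-\mathrm{const}.\tag{8}$$

On the other hand, take polar coordinates $(r,\vartheta)$ in a small sector $r\le r_0$ with vertex $s_*$ inside the disc. For almost all $\vartheta$ the integral $\int_0^{r_0}|f_r|^2\,r\,dr$ is finite. On such a ray the Cauchy–Schwarz inequality gives
$$|f(r,\vartheta)-f(r_0,\vartheta)|^2\le\mathrm{const}\cdot\log(r_0/r).$$
This contradicts (8) and proves the claim.

So, for almost all $x$, the function $w_i(\phi_s(x))$ is holomorphic in $|s|<\rho$. Its $k$-th derivative at $0$ is $(\xi^kw_i)(x)$. The mean value inequality and Cauchy's estimates give
$$|(\xi^kw_i)(x)|^p\le C_k\int_{|s|<\rho}|w(\phi_s(x))|^p\,|ds|^2 ,$$
with $C_k$ independent of $x$. Integrating over $x$ and using (7), we get (6). ∎

**Lemma 4.** *The field $\xi$ is regular on the whole of $\mathcal X$.*

*Proof.* By (6), the orders of the poles of the functions $\xi^kw_i$ along the components of $\mathcal D$ which dominate $S\times\mathbb C$ are bounded independently of $k$. So these functions span a finite-dimensional vector space $W$ over the function field of $S\times\mathbb C$. This space is stable under $\xi$.

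Let $\Gamma$ be a component of $\Sigma$. Let $A$ be the local ring of $S\times\mathbb C$ at the generic point of $\Gamma$, with uniformizer $y$. Put $\mathcal O_A=\mathcal O(\mathcal X)\otimes_{\mathcal O(S\times\mathbb C)}A$. Let $l\ge0$ be the least integer such that $\zeta=y^l\xi$ preserves $\mathcal O_A$, and suppose that $l\ge1$.

Then $\zeta(A)\subset yA$. So $\zeta$ induces a non-zero $\mathbb C(\Gamma)$-linear derivation of $\mathcal O_A/y\mathcal O_A$. This derivation preserves the image of $W\cap\mathcal O_A$. That image contains the generators $w_i$, and its dimension over $\mathbb C(\Gamma)$ is at most $\dim W$.

Hence, for a general point $(s,c)\in\Gamma$, the coordinate ring of $V_{s,c}$ has a non-zero locally finite derivation. The fibre $V_{s,c}$ is reduced, since $P_s$ is Morse. Thus a connected linear algebraic group acts non-trivially on it, and one of its components is uniruled. But by Remark 2 every component carries a non-zero square integrable holomorphic $n$-form. Such a form extends to a smooth projective model, which therefore cannot be uniruled. So $l=0$.

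The field $\xi$ thus has no poles in codimension one, and so it is regular. ∎

*Proof of Theorem 4.* Suppose that $s(s_0)=0$ and identify $X_{s_0}$ with $\mathbb C^{n+1}$. By Lemma 4, the restrictions of the functions $\xi^kw_i$ to $X_{s_0}$ are polynomials. Apply (6) in a cone of directions where the leading forms of such a polynomial and of $P$ do not vanish. It shows that their degrees are bounded independently of $k$.

For small $s$, the series
$$w_i\circ\phi_s=\sum_{k\ge0}\frac{s^k}{k!}\,\xi^kw_i\big|_{X_{s_0}}$$
converges on a small ball, where it gives the local flow of $\xi$. Its terms lie in a finite-dimensional space of polynomials, so it converges in that space. We obtain polynomial maps $\phi_s:\mathbb C^{n+1}\to X_s$. By analytic continuation they give the flow of $\xi$ at every point. So they are injective and preserve $P$ and $\Omega$. In particular they are open embeddings.

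The complement of the affine open set $\phi_s(\mathbb C^{n+1})$ in $X_s$ is empty or is a divisor. The manifold $X_s$ is diffeomorphic to $X_{s_0}$, so $H^2(X_s)=0$. By the Gysin sequence, the complement of a non-empty divisor in $X_s$ has non-zero $H^1$. Hence $\phi_s$ is onto.

For each $N$, consider the set of $s$ for which there is an isomorphism with the member over $s_0$ given, together with its inverse, by polynomials of degree at most $N$. This set is constructible. The union of these sets contains a disc, so one of them is cofinite in $S$. ∎

## §5.- Finiteness

*Proof of Theorem 1.* For a polynomial as in the theorem, $\mathbb C^{n+1}$ is obtained up to homotopy from the generic fibre by attaching $\mu$ cells of dimension $n+1$. For $n=2$ this gives $\chi_P=\mu+1$, and so $v(P)\le3(\mu+1)$ by Theorem 2. Thus part 1 follows from part 2.

Suppose that part 2 is false. In the base of the family given by Theorem 2, call a point *marked* if it corresponds to one of the polynomials in question. Choose a minimal closed subvariety $S$ whose marked points represent infinitely many classes. Then $S$ is irreducible and its marked points are Zariski dense. Every non-empty open subset of $S$ still contains marked points of infinitely many classes.

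After shrinking $S$, the family becomes regular and has constant critical data. Indeed:

- the compactification and the hypersurface $\Sigma$ exist by resolution of singularities and generic smoothness;
- condition (1), the Morse condition and the values of the critical data are constructible conditions, and they hold on a dense set;
- property $(*)$ is topological, and we may suppose that all members are topologically equivalent.

Any two marked points of $S$ lie on an irreducible curve. Pull the family back to the normalization of this curve. Remove finitely many other points, so that a function $s$ with $ds\ne0$ exists. By Theorems 3 and 4, both marked members are isomorphic to the general member over the curve. So all the marked points of $S$ represent one class, a contradiction. ∎

*Proof of Corollary 1.* One implication is obvious. Suppose that the critical data of $P$ are algebraic. Let $S$ be the smallest subvariety of the space of polynomials of degree at most $\deg P$ which is defined over $\overline{\mathbb Q}$ and contains $P$. The resolutions and stratifications used above can be chosen over $\overline{\mathbb Q}$. So the family is regular, with constant critical data, over a dense open subset of $S$ defined over $\overline{\mathbb Q}$. This subset contains $P$, and it also contains polynomials with algebraic coefficients. As above, all its members are equivalent. ∎

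## §6.- Examples

**6.1. Polynomials of finite volume.** Condition 2 of Lemma 1 is easy to check. By adjunction, it holds if $\deg P\ge n+2$ and the projective closure of the generic fibre has only rational singularities. By [14], it holds if $P-t$ is non-degenerate for its Newton polytope and $(1,\dots,1)$ is an interior point of this polytope.

Now let $P=P_d+P_{d-k}+\dots$, $1\le k<d$, be a Yomdin-at-infinity polynomial ([9, 3.1]). This means that $P_{d-k}$ does not vanish at the singular points $Q_i$ of the projective hypersurface $\{P_d=0\}$. Let $g_i$ be a local equation of that hypersurface at $Q_i$, and let $\gamma_i$ be its log canonical threshold.

At the other points at infinity, $\omega$ has order $d-n-2$. Near $Q_i$, in suitable coordinates, the closure of $V_t$ is given by $g_i(y)+u^k=0$. There $\omega$ is a unit times $u^{d-n-1-k}dy_1\wedge\dots\wedge dy_n$. It is square integrable exactly when $|g_i|^{2(d-n-1-k)/k}$ is integrable. Thus $P$ is of finite volume if and only if
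$$d\ge n+2\qquad\text{and}\qquad k(1-\gamma_i)<d-n-1\ \text{ for all }i .$$

The same local equations show that the closures of the fibres have a simultaneous resolution along the boundary, with relative normal crossings. So there are no atypical values at infinity. Theorem 1 applies to all Morse polynomials of this kind which satisfy the inequalities above.

**6.2. The condition on the volume is necessary.** Let $Q$ be a general polynomial of degree $d\ge4$ in three variables. For $k\ge1$ and $s\in\mathbb C$ put
$$P(u,v,z)=z+u\,Q(u,v,z),\qquad \beta_{k,s}(x,y,z)=(x,\ x^ky+s,\ z),\qquad P_{k,s}=P\circ\beta_{k,s}.$$

The polynomial $P$ has no critical points on $\{u=0\}$, and it is Morse by Sard's theorem. The map $\beta_{k,s}$ is an isomorphism over $\{u\ne0\}$, with Jacobian $u^k$. So all the $P_{k,s}$ are Morse and have the same critical values. For fixed $k$ they have the same critical data.

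The closure of the fibre $\{P=t\}$ meets the plane at infinity $\{\xi_0=0\}$ in a line and a smooth curve of degree $d$. At their $d$ common points it has the equation
$$uq+\xi_0^d(1-t\xi_0)=0,$$
where $u,q,\xi_0$ are local coordinates. These $A_{d-1}$ singularities can be resolved simultaneously for all $t$. The boundary, together with the line $L_t=\{u=0,\ z=t\}$, then has relative normal crossings.

A fibre of $P_{k,s}$ is obtained by $k$ successive blow-ups over the point $v=s$ of $L_t$. The line $L_t$ and the first $k-1$ exceptional curves are added to the boundary. The boundary again has relative normal crossings. So $P_{k,s}$ has no atypical values at infinity. One affine line has been replaced by another, so $\chi_{P_{k,s}}=\chi_P$.

*For fixed $k$ there are uncountably many equivalence classes.* The generic fibre of $P$ is of general type. So the birational transformations of $\mathbb C^3$ which preserve $P$ form a finite group. An equivalence $\phi$ between $P_{k,s}$ and $P_{k,s'}$ gives the element $\beta_{k,s'}\phi\beta_{k,s}^{-1}$ of this group. If $s'$ and $s''$ give the same element, then
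$$\beta_{k,s''}^{-1}\beta_{k,s'}(x,y,z)=\big(x,\ y+(s'-s'')/x^k,\ z\big)$$
is an automorphism, so $s'=s''$. Hence each class contains only finitely many of the $P_{k,s}$.

*As $k$ varies there are infinitely many topological types.* The dual graph of the boundary of the generic fibre is obtained from a fixed graph by attaching a chain with the $k$ weights $-d,-2,\dots,-2$. These graphs are in the normal form of [19]. So they define pairwise different oriented irreducible graph manifolds, each with incompressible tori. By Waldhausen's theorem ([29]), the fundamental group determines such a manifold up to orientation. This group is the fundamental group at infinity of the generic fibre.

Thus both Theorem 1 and Corollary 2 fail for polynomials of infinite volume, even for Morse polynomials without atypical values at infinity.

## References

1. V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, *Singularities of differentiable maps, II*, Birkhäuser, 1988.
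2. C. Birkar, *Geometry of polarised varieties*, Publ. Math. IHÉS **137** (2023).
3. C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. **23** (2010).
4. S. A. Broughton, *Milnor numbers and the topology of polynomial hypersurfaces*, Invent. Math. **92** (1988).
5. P. Deligne, *Théorie de Hodge, II*, Publ. Math. IHÉS **40** (1971).
6. A. Dimca, *On the connectivity of complex affine hypersurfaces*, Topology **29** (1990).
7. A. Douai, C. Sabbah, *Gauss–Manin systems, Brieskorn lattices and Frobenius structures, I*, Ann. Inst. Fourier **53** (2003).
8. T. Fukuda, *Types topologiques des polynômes*, Publ. Math. IHÉS **46** (1976).
9. S. M. Gusein-Zade, I. Luengo, A. Melle-Hernández, *On the zeta-function of a polynomial at infinity*, Bull. Sci. Math. **124** (2000).
10. C. Hacon, J. McKernan, C. Xu, *On the birational automorphisms of varieties of general type*, Ann. of Math. **177** (2013).
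11. C. Hacon, J. McKernan, C. Xu, *ACC for log canonical thresholds*, Ann. of Math. **180** (2014).
12. A. Javanpeykar, *Belyi's theorem for complete intersections of general type*, arXiv:1604.05041.
13. N. Katz, *Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)*, Invent. Math. **18** (1972).
14. A. G. Khovanskii, *Newton polyhedra and the genus of complete intersections*, Funct. Anal. Appl. **12** (1978).
15. A. Langer, *Logarithmic orbifold Euler numbers of surfaces with applications*, Proc. London Math. Soc. **86** (2003).
16. E. Looijenga, *The complement of the bifurcation variety of a simple singularity*, Invent. Math. **23** (1974).
17. L. Maxim, J. Messina, *On the topology of fibers of complex polynomial maps*, arXiv:2608.04320.
18. J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. **120** (1965).
19. W. D. Neumann, *A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves*, Trans. Amer. Math. Soc. **268** (1981).
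20. W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. **22** (1973).
21. J. Steenbrink, S. Zucker, *Variation of mixed Hodge structure, I*, Invent. Math. **80** (1985).
22. R. Sun, C. Yu, K. Zuo, *Rigidity criterion for certain Calabi–Yau families*, arXiv:2601.17894.
23. R. Thom, *L'équivalence d'une fonction différentiable et d'un polynôme*, Topology **3**, suppl. 2 (1965).
24. S. Usui, *Variation of mixed Hodge structures arising from family of logarithmic deformations*, Ann. Sci. École Norm. Sup. **16** (1983).
25. W. A. Veech, *Moduli spaces of quadratic differentials*, J. Analyse Math. **55** (1990).
26. E. Viehweg, K. Zuo, *On the isotriviality of families of projective manifolds over curves*, J. Algebraic Geom. **10** (2001).
27. Y. Zhang, *Rigidity for families of polarized Calabi–Yau varieties*, arXiv:math/0308034.
28. M. Saito, *Mixed Hodge modules*, Publ. RIMS **26** (1990).
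29. F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. **87** (1968).
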